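\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{fact}{Fact}[section]
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{corollary}[fact]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[fact]{Definition}

\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\tab}[2]{\begin{smallmatrix}#1\\ #2\end{smallmatrix}}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\comaj}{comaj}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\srt}{srt}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}

\title[A Direct Bijection for the $q$-Hook Length Formula]{A Direct Bijection for the $q$-Hook Length Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We define a statistic on fillings of a skew shape in terms of jeu de taquin sorting and prove that it is Mahonian. This yields a bijection for Stanley's $q$-hook length formula which runs in polynomial time and does not use the involution principle. We also give a direct bijection for the symmetry of descents and major index over the linear extensions of any graded poset.
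\end{abstract}
\maketitle

\section{Introduction}
Write $[n]=1+q+\cdots+q^{n-1}$ and $[n]!=[1][2]\cdots[n]$. A statistic on a set of $n!$ objects is called Mahonian if its generating function is $[n]!$. The basic example is $\inv(\sigma)$, the number of pairs $i<j$ with $\sigma_i>\sigma_j$ in a permutation $\sigma\in S_n$. For a partition $\la$ of $n$, Stanley's $q$-hook length formula \cite[Corollary 7.21.5]{Sta} states that
\begin{equation}\label{hook}
\sum_{T\in SYT(\la)}q^{\maj(T)}\;\prod_{u\in\la}[h(u)]=q^{b(\la)}\,[n]!,
\end{equation}
where $h(u)$ is the hook length of the cell $u$ and $b(\la)=\sum_i(i-1)\la_i$. Both sides enumerate finite sets, and one would like a weight-preserving bijection between them.

For $q=1$ there are direct bijections, due to Franzblau and Zeilberger \cite{FZ} and to Novelli, Pak and Stoyanovskii \cite{NPS}. For general $q$, Krattenthaler \cite{Kra95} obtained a bijection by passing to reverse plane partitions and applying the Hillman--Grassl algorithm. This multiplies both sides by an infinite series, which he removes with the Garsia--Milne involution principle. He later adapted the algorithm of \cite{NPS} to prove the hook-content formula for semistandard tableaux \cite{Kra99}. That work is the closest to ours, but to deduce \eqref{hook} from it one must again cancel an infinite series. As far as we know, the problem of finding a bijection for \eqref{hook} with no cancellation has remained open. In this article we solve it.

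Our use of a path is suggested by the extension of Foata's map \cite{Foa} to tableaux by Haglund and Stevens \cite{HS}. They draw a jeu de taquin path, compare entries by asking on which side of the path they lie, and cycle blocks of consecutive numbers. This lets them follow the major index of a tableau one letter at a time, as one does for a permutation. We follow the jeu de taquin path of a number which is being sorted into a tableau. The result is a tableau version of the insertion lemma for the major index \cite{Car,HLR}, with a correction term that records the diagonal on which the number stops. These corrections are exactly what the algorithm of \cite{NPS} stores in its hook tableau. A similar correction occurs in the modified jeu de taquin of \cite{Kra99}.

Section \ref{background} contains the background on tableaux and sorting. In Section \ref{statistic} we define the statistic and the insertion maps, and in Section \ref{bijection} we construct the bijection. Section \ref{extensions} treats other labelings of the diagram, and more generally of a poset. There we obtain a direct solution to a problem of Stanley on graded posets, which Farley \cite{Far} solved with the involution principle.

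\section{Definitions and Background}\label{background}
We draw diagrams in the French way. The cell $(i,j)$ lies in row $i$ from the bottom and column $j$ from the left, and its diagonal is $d(i,j)=j-i$. Cells are ordered componentwise. A skew shape is a finite set $\theta$ of cells which contains every cell lying between two of its cells. For a cell $u=(i,j)$ of a partition $\la$, let $\arm(u)=\la_i-j$, $\leg(u)=\la'_j-i$ and $h(u)=\arm(u)+\leg(u)+1$. Note that $\sum_u\leg(u)=b(\la)$.

A filling of a skew shape $\theta$ with $n$ cells is a bijection from $\theta$ to $\{1,\dots,n\}$. It is standard if it increases to the East and to the North, and $SYT(\theta)$ is the set of standard fillings. To standardize an array of distinct numbers is to replace them by $1,2,\dots$ in the same relative order. For $T\in SYT(\theta)$, let $\Des(T)$ be the set of $k$ such that $k+1$ is in a higher row than $k$, and put
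$$\des(T)=|\Des(T)|,\quad \maj(T)=\sum_{k\in\Des(T)}k,\quad \comaj(T)=\sum_{k\in \Des(T)}(n-k).$$
For a statement $L$, we let $\chi(L)$ be $1$ if $L$ holds and $0$ otherwise.

\begin{lemma}\label{diag}
Suppose $k$ and $k+1$ occupy the cells $u$ and $v$ of $T\in SYT(\theta)$. Then $d(u)\ne d(v)$, and $k\in\Des(T)$ if and only if $d(v)<d(u)$.
\end{lemma}
\begin{proof}
The cell $v$ is not weakly SW of $u$. It is not strictly NE of $u$ either, since a cell between them would have an entry between $k$ and $k+1$. So either $v$ is in a higher row and weakly West of $u$, in which case $d(v)<d(u)$, or it is in a weakly lower row and strictly East of $u$, in which case $d(v)>d(u)$.
\end{proof}

Next we describe jeu de taquin sorting. A sorting order is a list $y_1,\dots,y_n$ of the cells of $\theta$ in which each cell comes after its East and North neighbors in $\theta$. Then $\theta_k=\{y_1,\dots,y_k\}$ is a skew shape, and $y_k$ is a minimal cell of it. A filling $F$ is sorted in $n$ steps. In step $k$ the number in $y_k$ travels: as long as it exceeds its East neighbor or its North neighbor, it changes places with the smaller of the neighbors present in these two directions. After step $k$ the entries of $\theta_k$ increase to the East and North. We write $T(F)$ for the final tableau.

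For a partition shape we use the order which takes the columns from right to left, each from top to bottom. We also keep an array $J$ of shape $\la$, initially zero. When a number travels from $(i,j)$ to $(i',j')$, we simultaneously replace
\begin{equation}\label{update}
J(r,j)\ \text{ by }\ J(r+1,j)-1\quad(i\le r<i'),\qquad J(i',j)\ \text{ by }\ j'-j.
\end{equation}
Let $J(F)$ be the final array.

\begin{theorem}[\cite{NPS}; see also {\cite[Section 3.10]{Sag}}]\label{nps}
The map $F\mapsto(T(F),J(F))$ is a bijection from the fillings of $\la$ to the pairs $(T,J)$, where $T\in SYT(\la)$ and $J$ is an integer array with $-\leg(u)\le J(u)\le\arm(u)$ for all $u\in\la$.
\end{theorem}

The inverse is given in \cite{NPS} by an explicit sequence of backward slides, and takes polynomial time. We also use Sch\"utzenberger's evacuation \cite[Chapter 7, Appendix 1]{Sta}. It is an involution $T\mapsto T^{*}$ on $SYT(\la)$ with $\Des(T^{*})=\{n-k:k\in\Des(T)\}$, so that $\maj(T^{*})=\comaj(T)$.

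\section{A Sorting Statistic on Fillings}\label{statistic}
\begin{definition}
Fix a skew shape $\theta$ and a sorting order. For a filling $F$, let $E(F)$ and $N(F)$ be the total numbers of East and North moves made by the traveling numbers. Set
$$\srt(F)=\comaj(T(F))+E(F)-N(F).$$
\end{definition}

If $\theta$ is a single row, then $\srt(F)$ is the number of inversions of $F$. If the cells of $\theta$ are pairwise incomparable, then nothing moves, and $\srt(F)$ is the comajor index of the inverse of the word read from top to bottom. So $\srt$ interpolates between the two classical statistics.

To study $\srt$ we isolate one step of the sorting. Let $\theta$ have $m$ cells, let $y$ be a minimal cell of $\theta$, and let $U\in SYT(\theta\setminus\{y\})$. Denote by $u_k$ the cell of $U$ containing $k$.

\begin{definition}
The path of $U$ is the sequence of cells $p_0=y,p_1,p_2,\dots$ in which $p_{t+1}$ is the East or North neighbor of $p_t$ with the smaller entry. It ends at a cell with no such neighbor in $\theta$. For $1\le a\le m$, put $a-\frac12$ in $y$, let it travel, and standardize. Call the result $U_a$, and let $e_a$ be the cell of $U_a$ containing $a$. The label of $a$ is
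$$\ell_U(a)=\comaj(U_a)-\comaj(U)+d(e_a)-d(y).$$
\end{definition}

The entries of $U$ increase along the path. Hence $e_a=p_s$, where $s$ is the number of entries on the path that are less than $a$. Define $u'_k=e_k$ if $u_k$ is on the path, and $u'_k=u_k$ otherwise. In the first case $u'_k$ is the cell just before $u_k$ on the path. Then
\begin{equation}\label{cells}
\text{the entries $1,\dots,m$ of $U_a$ lie in }\ u'_1,\dots,u'_{a-1},\ e_a,\ u_a,\dots,u_{m-1}.
\end{equation}

These constructions can be restated in the terms of \cite{HS}. Cut the entries $1,\dots,a$ of $U_1$ into blocks of consecutive numbers, starting a new block at each number on the path. Then $U_a$ is obtained by their cycling procedure: the first cell of each block receives the largest number of the block, and the other entries drop by one. Moreover, if $\theta$ is a partition shape, then $p_s,\dots,p_0$ are the cells visited by their path $\pi(U_a,a)$. The next definition records the side of the path on which each entry lies.

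\begin{definition}
For $1\le k\le m-1$, let
$$\alpha_k=\chi(k\in\Des(U_k)),\quad \beta_k=\chi(k\in\Des(U_{k+1})),\quad \gamma_k=\chi(k\in\Des(U)),$$
and set $\beta_0=\gamma_0=0$. The mark of $a$ is
$$x_a=\beta_{a-1}+\alpha_a-\gamma_{a-1}\quad(1\le a\le m-1),\qquad x_m=0.$$
\end{definition}

If $u_k$ is off the path, then $e_{k+1}=e_k$, and $U_{k+1}$ is $U_k$ with $k$ and $k+1$ interchanged. So $(\alpha_k,\beta_k)$ is $(1,0)$ when $u_k$ is NW of the path cell $e_k$, and $(0,1)$ when it is SE of $e_k$. If $u_k$ is on the path, then $U_{k+1}=U_k$ and $e_{k+1}=u_k$. In this case $(\alpha_k,\beta_k)$ is $(0,0)$ when the path enters $u_k$ by an East step, and $(1,1)$ when it enters by a North step. In all four cases
\begin{equation}\label{side}
d(e_{k+1})-d(e_k)=1-\alpha_k-\beta_k.
\end{equation}

For example, let $U=\tab{2&3&5}{\bullet&1&4}$, where the dot is $y$. The path runs through $1,3,5$, and $\comaj(U)=5$. We find the following values.
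$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
a&1&2&3&4&5&6\\ \hline
U_a&\tab{3&4&6}{1&2&5}&\tab{3&4&6}{1&2&5}&\tab{2&4&6}{1&3&5}&\tab{2&4&6}{1&3&5}&\tab{2&5&6}{1&3&4}&\tab{2&5&6}{1&3&4}\\
\comaj(U_a)&5&5&9&9&7&7\\
d(e_a)&0&1&1&0&0&1\\
x_a&0&0&1&1&0&0\\
\ell_U(a)&0&1&5&4&2&3
\end{array}$$
The values of $\comaj(U_a)$ have repeats and gaps, but the labels are exactly $0,\dots,5$.

\section{The Bijection}\label{bijection}
Let $\mathcal H(\la)$ be the set of integer arrays $H$ of shape $\la$ with $0\le H(u)<h(u)$ for all $u$. We write $|H|$ for the sum of the entries of an array. Our main result is the following.

\begin{theorem}\label{main}
For each partition $\la$ of $n$, the map $\Gamma$ constructed below is a bijection from $S_n$ to $SYT(\la)\times\mathcal H(\la)$. If $\Gamma(\sigma)=(T,H)$, then
$$\inv(\sigma)+b(\la)=\maj(T)+|H|.$$
Both $\Gamma$ and its inverse are computable in polynomial time.
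\end{theorem}

We begin with three lemmas about a single insertion, in the notation of Section \ref{statistic}. The first contains the familiar fact that a slide preserves descents.

\begin{lemma}\label{descents}
For $1\le k\le m-1$,
$$\chi(k\in\Des(U_a))=\begin{cases}\gamma_k&\text{if }k\le a-2,\\ \beta_{a-1}&\text{if }k=a-1,\\ \alpha_a&\text{if }k=a,\\ \gamma_{k-1}&\text{if }k\ge a+1.\end{cases}$$
\end{lemma}
\begin{proof}
The last three cases follow from \eqref{cells} and the definitions. Let $k\le a-2$. By Lemma \ref{diag}, we must show that the nonzero integers $d(u_{k+1})-d(u_k)$ and $d(u'_{k+1})-d(u'_k)$ have the same sign. If at most one of $u_k,u_{k+1}$ is on the path, these integers differ by at most $1$, and the claim follows.

If both are on the path, then $u'_k$, $u'_{k+1}=u_k$ and $u_{k+1}$ are successive cells of the path. In $U_k$ they contain $k,k+1,k+2$. If the path turned at $u_k$, the fourth cell of the $2\times2$ square would lie in $\theta$. Its entry in $U_k$ would be strictly between $k$ and $k+2$, which is impossible. So the two steps have the same direction, and the two integers are equal.
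\end{proof}

\begin{lemma}\label{marks}
Every mark $x_a$ is $0$ or $1$.
\end{lemma}
\begin{proof}
This is clear for $a=1$ and $a=m$, and also when $\beta_{a-1}\ne\alpha_a$. So let $1<a<m$ and $\beta_{a-1}=\alpha_a$. If both equal $1$, then Lemma \ref{diag}, applied to $U_a$, gives
$$d(u'_{a-1})>d(e_a)>d(u_a).$$
Since $|d(u_{a-1})-d(u'_{a-1})|\le1$, we get $d(u_{a-1})>d(u_a)$. Hence $\gamma_{a-1}=1$ and $x_a=1$. If both equal $0$, all these inequalities are reversed, so $\gamma_{a-1}=0$ and $x_a=0$.
\end{proof}

\begin{lemma}\label{labels}
List the numbers $1,\dots,m$ by taking those with mark $0$ in increasing order, followed by those with mark $1$ in decreasing order. Their labels are then $0,1,\dots,m-1$, in this order.
\end{lemma}
\begin{proof}
By Lemma \ref{descents},
\begin{align*}
\comaj(U_a)={}&\sum_{k\le a-2}(m-k)\gamma_k+(m-a+1)\beta_{a-1}\\
&+(m-a)\alpha_a+\sum_{k\ge a}(m-1-k)\gamma_k,
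\end{align*}
where the term with $\alpha_a$ is absent if $a=m$. Subtracting $\comaj(U)=\sum_k(m-1-k)\gamma_k$, we obtain
$$\ell_U(a)=z_a+(m-a)x_a,\quad\text{where}\quad z_a=\sum_{k\le a-2}\gamma_k+\beta_{a-1}+d(e_a)-d(y).$$
We have $z_1=0$. For $a<m$, equation \eqref{side} gives
$$z_{a+1}-z_a=\gamma_{a-1}+\beta_a-\beta_{a-1}+(1-\alpha_a-\beta_a)=1-x_a.$$
By Lemma \ref{marks}, $z_a$ is therefore the number of $k<a$ with $x_k=0$. Hence
$$\ell_U(a)=\begin{cases}\#\{k<a:x_k=0\}&\text{if }x_a=0,\\ m-1-\#\{k<a:x_k=1\}&\text{if }x_a=1,\end{cases}$$
which is the assertion.
\end{proof}

We can now give a Foata-type map $\Lambda$ from $S_n$ to the fillings of a skew shape $\theta$ with sorting order $y_1,\dots,y_n$. Let $\sigma\in S_n$.

\medskip
\noindent{\it Step 1:} For $k=1,\dots,n$, compute $c_k=\#\{i<k:\sigma_i>\sigma_k\}$.

\noindent{\it Step 2:} Let $T_0$ be the empty tableau. For $k=1,\dots,n$, take $U=T_{k-1}$ and $y=y_k$, so that $m=k$. Let $a_k$ be the number in position $c_k+1$ of the list in Lemma \ref{labels}, and put $T_k=U_{a_k}$.

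\noindent{\it Step 3:} Let $\Lambda(\sigma)$ be the filling $F$ in which, for every $k$, $F(y_k)$ is the $a_k$th smallest of $F(y_1),\dots,F(y_k)$.

\begin{theorem}\label{mahonian}
For every skew shape and every sorting order, $\Lambda$ is a bijection and $\srt(\Lambda(\sigma))=\inv(\sigma)$. In particular, $\srt$ is Mahonian.
\end{theorem}
\begin{proof}
Step 1 is a bijection from $S_n$ to the sequences with $0\le c_k<k$. Step 3 is a bijection from the sequences with $1\le a_k\le k$ to the fillings. In Step 2 the tableau $T_{k-1}$ depends only on $a_1,\dots,a_{k-1}$. Once these are fixed, Lemma \ref{labels} matches the values of $a_k$ with those of $c_k$, by the rule $c_k=\ell_{T_{k-1}}(a_k)$. So $\Lambda$ is a bijection.

Now sort $F=\Lambda(\sigma)$. After step $k-1$, the cells of $\theta_{k-1}$ hold the numbers $F(y_1),\dots,F(y_{k-1})$, and exactly $a_k-1$ of these are less than $F(y_k)$. By induction, $T_k$ is the standardization of the entries of $\theta_k$ after step $k$. In particular $T_n=T(F)$. An East move raises the diagonal by $1$ and a North move lowers it by $1$. Thus, if step $k$ makes $E_k$ East moves and $N_k$ North moves,
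$$c_k=\comaj(T_k)-\comaj(T_{k-1})+E_k-N_k.$$
Summing over $k$ gives $\inv(\sigma)=\srt(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Use the sorting order of Theorem \ref{nps}. For $\sigma\in S_n$ let $F=\Lambda(\sigma)$, and define
$$\Gamma(\sigma)=(T(F)^{*},H),\qquad H(u)=J(F)(u)+\leg(u).$$
By Theorems \ref{nps} and \ref{mahonian}, $\Gamma$ is a bijection onto $SYT(\la)\times\mathcal H(\la)$.

When the number in $(i,j)$ starts to travel, $J(i,j)$ is still $0$. So the update \eqref{update} increases $|J|$ by $(j'-j)-(i'-i)$, which is the number of East moves in this step minus the number of North moves. Hence $|J(F)|=E(F)-N(F)$, and
$$\inv(\sigma)=\srt(F)=\comaj(T(F))+|J(F)|=\maj(T(F)^{*})+|H|-b(\la).$$

Each round of Step 2, in either direction, requires one path and one scan of the entries. The map of Theorem \ref{nps}, its inverse, and evacuation each take $n$ rounds of slides in polynomial time. So $\Gamma$ and $\Gamma^{-1}$ take polynomial time.
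\end{proof}

For an example, take $\la=(3,2)$ and $\sigma=54132$. The sorting order is $(1,3),(2,2),(1,2),(2,1),(1,1)$. We get $(c_k)=(0,1,2,2,3)$ and $(a_k)=(1,2,3,3,4)$, and then
$$F=\tab{3&2&}{4&5&1},\quad T(F)=\tab{2&4&}{1&3&5},\quad J(F)=\tab{1&0&}{0&1&0},\quad T=\tab{3&5&}{1&2&4},\quad H=\tab{1&0&}{1&2&0}.$$
Here $\inv(\sigma)+b(\la)=8+2$ and $\maj(T)+|H|=6+4$.

Summing over $\sigma$ in Theorem \ref{main} gives \eqref{hook}. Haglund and Stevens \cite{HS} define a statistic $\Inv$ and an explicit bijection $\Psi$ on $SYT(\la)$ with $\Inv(T)=\maj(\Psi(T))$. Applying $\Psi^{-1}$ to the first component of $\Gamma$, we get a version with inversions on both sides.

\begin{corollary}
There is an explicit bijection $\sigma\mapsto(T,H)$ from $S_n$ to $SYT(\la)\times\mathcal H(\la)$ with $\inv(\sigma)+b(\la)=\Inv(T)+|H|$.
\end{corollary}

\noindent{\textbf{Remark:}} For naturally labeled forests, Bj\"orner and Wachs \cite{BW} studied $q$-hook formulas for both $\maj$ and $\inv$. The corollary is a bijective counterpart, for Young diagrams, of their formula for $\inv$. Precomposing with Foata's map, we may also replace $\inv(\sigma)$ by $\maj(\sigma)$ in the corollary and in Theorem \ref{main}.

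\section{Extensions}\label{extensions}
The $q$-hook formula is often stated for a natural labeling of the diagram, in which case the factor $q^{b(\la)}$ disappears. The usual passage between the two forms translates $P$-partitions, and again requires cancelling an infinite series. We now do it directly, for any poset.

Let $P$ be a poset with $n$ elements. A labeling is a bijection $\om:P\to\{1,\dots,n\}$, and it is natural if it preserves order. We write linear extensions as words $w=w_1\cdots w_n$ in the elements of $P$. Put $\Des_\om(w)=\{i:\om(w_i)>\om(w_{i+1})\}$, and define $\des_\om$, $\maj_\om$ and $\comaj_\om$ accordingly. For a cover $x\lessdot y$, let $s_\om(x,y)=\chi(\om(x)>\om(y))$.

The construction uses two elementary moves. One exchanges consecutive labels, as in Elizalde's work on canon permutations \cite{Eli24}. The other cycles a block of labels from the top to the bottom, and takes the place of the translation of $P$-partitions used in \cite{Sta72,Bra}.

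\begin{lemma}\label{swap}
Suppose $x$ and $y$ have consecutive labels under $\om$ and neither covers the other. Let $\om'$ be $\om$ with these two labels exchanged. For a linear extension $w$, let $\tau(w)$ be $w$ with $x$ and $y$ exchanged if they are adjacent in $w$, and let $\tau(w)=w$ otherwise. Then $s_{\om'}=s_\om$, the map $\tau$ is an involution on the linear extensions of $P$, and $\Des_{\om'}(\tau(w))=\Des_\om(w)$.
\end{lemma}
\begin{proof}
The labelings $\om$ and $\om'$ order every pair other than $\{x,y\}$ in the same way. This gives $s_{\om'}=s_\om$, and settles the case where $x$ and $y$ are not adjacent in $w$. If they are adjacent, they are incomparable, since comparable elements which are adjacent in a linear extension form a cover. So $\tau(w)$ is a linear extension. Its word of $\om'$-labels equals the word of $\om$-labels of $w$.
\end{proof}

\begin{theorem}\label{relabel}
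Let $\om$ and $\om'$ be labelings of $P$. Let $g:P\to\{0,1,2,\dots\}$ vanish on the minimal elements and satisfy
$$s_{\om'}(x,y)-s_\om(x,y)=g(y)-g(x)\qquad\text{for all covers }x\lessdot y.$$
There is an explicit bijection $\Theta$ on the linear extensions of $P$, computable in polynomial time, such that
$$\comaj_{\om'}(\Theta(w))=\comaj_\om(w)+\sum_{x\in P}g(x).$$
If $g$ equals $r$ on all maximal elements, then also $\des_{\om'}(\Theta(w))=\des_\om(w)+r$.
\end{theorem}
\begin{proof}
We use induction on the maximum of $g$, which is less than $n$. Suppose first that $g=0$. If $\om\ne\om'$, some pair with consecutive $\om$-labels is ordered the opposite way by $\om'$. This pair is not a cover, because $s_\om=s_{\om'}$. Apply Lemma \ref{swap} to the first such pair, and repeat. We reach $\om'$ after at most $\binom n2$ exchanges, and descent sets are preserved.

Now let $I=\{x:g(x)\ge1\}$ be nonempty. Consider a cover $x\lessdot y$ with exactly one element in $I$. If $y\in I$, then $g(y)>g(x)$ forces $s_\om(x,y)=0$. If $x\in I$, then $g(y)<g(x)$ forces $s_\om(x,y)=1$. In both cases the element of $I$ has the larger label. So whenever a label $i$ belongs to an element of $I$ and $i+1$ does not, Lemma \ref{swap} applies to them. Making such exchanges, always for the least $i$, we reach a labeling $\om_1$ in which $I$ has the $|I|$ largest labels. We have $s_{\om_1}=s_\om$, and the resulting bijection $w\mapsto v$ satisfies $\Des_{\om_1}(v)=\Des_\om(w)$.

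Let $\om_2$ be obtained from $\om_1$ by giving $I$ the $|I|$ smallest labels, keeping the relative order within $I$ and within its complement. With $\iota_i=\chi(v_i\in I)$, we have
$$\chi(i\in\Des_{\om_2}(v))-\chi(i\in\Des_{\om_1}(v))=\iota_{i+1}-\iota_i.$$
Since $v_1$ is minimal, $\iota_1=0$. Summing over $i$, first with the weights $n-i$ and then without, gives
$$\comaj_{\om_2}(v)=\comaj_\om(w)+|I|,\qquad \des_{\om_2}(v)=\des_\om(w)+\iota_n.$$
If $g$ equals $r$ on the maximal elements, then $\iota_n=\chi(r\ge1)$. Finally, $s_{\om_2}(x,y)-s_\om(x,y)=\chi(y\in I)-\chi(x\in I)$ for every cover. So the induction hypothesis applies to $\om_2$, $\om'$ and the function $g(x)-\chi(x\in I)$. Composing the bijections gives $\Theta$, with $O(n^3)$ exchanges in all.
\end{proof}

Let $P$ be the diagram of $\la$. Let $\om'$ number the rows from top to bottom, each from left to right, so that $\Des_{\om'}$ is the usual descent set of a tableau. If $\om$ is natural, the theorem applies with $g(i,j)=i-1$, whose sum is $b(\la)$. Apply $\Theta^{-1}$ to $T(F)$ in the definition of $\Gamma$, in place of evacuation. This gives a direct bijection for
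$$\sum_{w}q^{\comaj_\om(w)}\prod_{u\in\la}[h(u)]=[n]!.$$

For a second application, suppose $P$ is graded of rank $r$, meaning that every maximal chain has $r+1$ elements. Stanley \cite{Sta72} used $P$-partitions to prove that $\des_\om$ is symmetrically distributed for natural $\om$, and in 1981 he asked for a bijective proof. Farley's solution \cite{Far} relies on the involution principle. Direct bijections have since been found for rectangles and truncated staircases by Elizalde \cite{Eli25}, and for disjoint unions of equal chains, with the major index included, by Ayyer and Sundaravaradan \cite{AS}. Elizalde and Striker \cite{ES} construct a related map on tableaux of any skew shape. The following covers all graded posets.

\begin{corollary}
Let $P$ be graded of rank $r$, with rank function $\rho$ and natural labeling $\om$. There is an explicit bijection $\Theta$ on the linear extensions of $P$, computable in polynomial time, such that
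\begin{align*}
\des_\om(w)+\des_\om(\Theta(w))&=n-1-r,\\
\maj_\om(w)+\maj_\om(\Theta(w))&=\binom n2-\sum_{x\in P}(r-\rho(x)).
\end{align*}
\end{corollary}
\begin{proof}
Apply Theorem \ref{relabel} with $\om'=n+1-\om$ and $g=\rho$. The sets $\Des_{\om'}(v)$ and $\Des_\om(v)$ are complementary in $\{1,\dots,n-1\}$. This gives the first identity, and also
$$\comaj_\om(w)+\comaj_\om(\Theta(w))=\binom n2-\sum_{x\in P}\rho(x).$$
The second identity follows because $\maj_\om=n\des_\om-\comaj_\om$.
\end{proof}

\section{Concluding Remarks}
One would like to follow the number of descents through $\Gamma$ as well. By Lemma \ref{descents}, $\des(U_a)-\des(U)$ equals $x_a$ for $a<m$ and $\beta_{m-1}$ for $a=m$. Since $\ell_U(m)=\des(U)+\beta_{m-1}+d(e_m)-d(y)$, Lemma \ref{labels} gives
$$\des(U_a)-\des(U)=\chi\big(\ell_U(a)>\des(U)+d(e_m)-d(y)\big).$$
When $\la$ is a rectangle, $e_m$ is always its NE corner, so $\des(T)$ can be read off from $c_1,\dots,c_n$ alone. For other shapes the end of the path varies, and we do not obtain a bijection for the joint distribution of $\des$ and $\maj$. Nor does our argument cover shifted shapes, since Lemmas \ref{diag} and \ref{descents} use the convexity of a skew shape. A shifted form of Lemma \ref{labels} would be a first step toward a direct proof of the shifted $q$-hook formula.

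\end{document}
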